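\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{maintheo}{Theorem}
\renewcommand{\themaintheo}{\Alph{maintheo}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mot}{\mathfrak{h}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\la}{\langle}
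\newcommand{\ra}{\rangle}

\title{Torsion on Fano varieties with full exceptional collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct smooth complex Fano varieties that have a full exceptional collection and torsion in integral cohomology. This disproves the Fano case of a conjecture of Lunts and gives a negative answer, for complex Fano varieties, to a question of Gorchinskiy on integral motives. Our varieties are rational, can have arbitrarily large index, and violate the integral Hodge conjecture. They are hypersurfaces in toric varieties, and the exceptional collections come from wall-crossing for categories of factorizations.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the restrictions that a full exceptional collection imposes on the integral cohomology and on the motive of a complex Fano variety. The outcome is that such a variety can have torsion in cohomology, and hence need not be built from affine spaces in any reasonable sense.

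\bigskip

We begin with some background. Let $X$ be a smooth complex projective variety whose derived category $D^b(X)$ has a full exceptional collection. Then the $K$-motive of $X$ is of {\it unit type}, that is, it is a sum of $K$-motives of a point, see Gorchinskiy and Orlov~\cite[\S\,4]{GO}. In the classical examples, such as quadrics and flag varieties (Kapranov~\cite{Kap}) or toric varieties (Kawamata~\cite{Kaw}), this has a geometric explanation: the variety is paved by affine spaces.

There have been three attempts to turn this observation into a general principle. A folklore conjecture of Orlov predicts that $X$ is rational. A conjecture of Lunts~\cite[Conj.\,1.2]{EL} predicts, in one of its two directions, that $X$ is a {\it Tate variety}. Roughly speaking, this means that $X$ is obtained from affine spaces by cutting and pasting; in particular, the class of $X$ in the Grothendieck ring $K_0(\Var_\C)$ should be a polynomial in $\bbL=[\bbA^1]$. Finally, Gorchinskiy~\cite{Gor} asked whether the integral Chow motive of a variety whose $K$-motive is of unit type must be of {\it Lefschetz type}, that is, a sum of powers of the Lefschetz motive. He proved this in dimension at most three; surfaces with full exceptional collections had been treated by Vial~\cite{Vial}. Over non-closed fields the answer is negative, as Bernardara and Tabuada~\cite{BT} showed using anisotropic quadrics.

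\medskip

Recently, Lin, Zhang, and Zhang~\cite{LZZ} refuted all three statements. They found a fourfold with a full exceptional collection and with $H^3(X,\Z)\simeq\Z/2\Z$, and they showed that it can be chosen weak Fano. Their example contains curves of anticanonical degree zero, so the Fano case remained open. They give evidence that Fano varieties behave better, and conjecture that a Fano variety with a full exceptional collection is rational~\cite[Conj.\,1.9]{LZZ}.

Fano varieties with torsion in cohomology do exist. Kuznetsov~\cite{Kuz} and Tufo~\cite{Tufo} obtain some from Enriques surfaces, but these have torsion in $K_0$ and so no full exceptional collection. Ottem and Rennemo~\cite{OR} found a Fano fourfold with torsion in $H^3$, but it has $h^{1,3}\ne 0$. What one needs is torsion that is invisible to $K$-theory, on a Fano variety whose entire derived category can be controlled.

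\bigskip

Our main result provides such varieties (see Subsection~\ref{subsec:proofA}).

\begin{maintheo}\label{thmA}
For every odd $r\geqslant 1$, there is a smooth rational complex Fano variety $Y$ such that $K_Y$ is divisible by $r$, the category $D^b(Y)$ has a full exceptional collection, and the following holds:
\begin{itemize}
\item[(i)]
the group $H^{\rm ev}(Y,\Z)$ contains a non-algebraic class of order two;
\item[(ii)]
the integral Chow motive of $Y$ is not of Lefschetz type;
\item[(iii)]
the class of $Y$ in $K_0(\Var_\C)$ is not a polynomial in $\bbL$, so $Y$ is not a Tate variety.
\end{itemize}
\end{maintheo}

Thus the conjecture of Lunts is false for Fano varieties, and the question of Gorchinskiy has a negative answer for them. We stress that Theorem~\ref{thmA} does not decide the rationality conjecture~\cite[Conj.\,1.9]{LZZ}, since our varieties are rational. It does show that this conjecture cannot be proved by finding a paving or a Tate stratification. The dimension of our examples is very large, and we do not know the smallest possible one.

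\medskip

Theorem~\ref{thmA} is deduced from a general construction, which turns certain hypersurfaces with no positivity assumption on the anticanonical class into fixed loci of Fano varieties (see Subsection~\ref{subsec:proofB}).

\begin{maintheo}\label{thmB}
Let $P$ be a smooth projective toric variety of positive dimension with Cox coordinates $a_\alpha$, $\alpha\in I$, and $m_1,\ldots,m_s$. Let $\mu_\alpha$, $\alpha\in I$, be squarefree monomials in $m_1,\ldots,m_s$. Suppose that the monomials $a_\alpha^2\mu_\alpha$ have the same degree and no common zero on $P$. Put
$$
Y_0:=\Big\{\,\sum_{\alpha\in I}a_\alpha^2\mu_\alpha=0\,\Big\}\subset P\,.
$$
Then for every odd $r\geqslant 1$, there is a smooth rational Fano variety $Y$ with an action of $\Gm$ such that $K_Y$ is divisible by $r$, the category $D^b(Y)$ has a full exceptional collection, and $Y_0$ is isomorphic to a union of connected components of the fixed locus.
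\end{maintheo}

\bigskip

Let us outline the proofs. Any smooth projective toric variety can be enlarged to a Fano one by repeating its Cox coordinates. This is the canonical extension, or simplicial wedge, of Ewald~\cite{Ewa}. However, the equation of $Y_0$ becomes singular on the enlarged variety, while a general smoothing typically acquires cohomology which is not of type $(p,p)$.

We avoid both problems by letting the enlarged variety vary in a fibre bundle over a product of projective spaces of rapidly growing dimensions. Each monomial needed for smoothing is given its own homogeneous coordinate of the base as a coefficient. The growth of the dimensions then allows us to remove the factors of the base one after another by wall-crossings, all of which decrease the derived category. The walls contribute only toric stacks and finite quotients of quadrics.

Adding variables to an equation in order to make the anticanonical class ample is an idea of Kiem, Kim, Lee, and Lee~\cite{KKLL}, who applied it to complete intersections in projective space. The construction of exceptional collections by toric wall-crossing is due to Kawamata~\cite{Kaw}. We use its version for factorizations by Ballard, Favero, and Katzarkov~\cite{BFK}, which was applied to invertible polynomials by Favero, Kaplan, and Kelly~\cite{FKK}.

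\medskip

The torsion comes from a resolved quotient of a product of four conics by $(\Z/2\Z)^4$. As in~\cite{LZZ}, the action has stabilizers of order at most two. We work with this fourfold rather than with the ones in {\it op.~cit.} because its equations have the form required in Theorem~\ref{thmB}.

\bigskip

Section~\ref{sec:not} contains our conventions. In Section~\ref{sec:exc}, we recall wall-crossing and prove two criteria for a toric hypersurface to have a full exceptional collection (see Propositions~\ref{prop:heavy} and~\ref{prop:quadr}). The Fano varieties are constructed in Section~\ref{sec:fano}, and the fourfold is studied in Section~\ref{sec:conics}. The two theorems are proved in Section~\ref{sec:main}.

\section{Terminology and conventions}\label{sec:not}

We work over $\C$, and cohomology is taken in the complex topology. By a {\it Fano variety}, we mean a smooth connected projective variety with ample anticanonical class. We write $D^b(\mathcal X)$ for the bounded derived category of coherent sheaves on a variety or a stack $\mathcal X$. The zero category is regarded as having a full exceptional collection, namely, the empty one.

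The integral Chow motive of a smooth projective variety $X$ is denoted by $\mot(X)$. We say that $\mot(X)$ {\it occurs} in $\mot(Y)$ if some Tate twist of $\mot(X)$ is a direct summand of $\mot(Y)$. In this case, $H^*(X,\Z)$ is a direct summand of $H^*(Y,\Z)$ up to an even shift, and both the inclusion and the projection preserve algebraic classes.

\medskip

For toric varieties and Cox coordinates, we refer to~\cite{CLS}. Let $\Gamma$ be a torus with character lattice $\widehat\Gamma$, and put $E:=\widehat\Gamma\otimes\R$. A representation $U$ of $\Gamma$ is always endowed with coordinates that are eigenfunctions. Their characters are called the {\it weights} of $U$. The {\it support} of a point of $U$ is the set of coordinates that do not vanish at it. For $\theta\in E$, let $U^\theta\subset U$ be the semistable locus. It consists of all points such that $\theta$ lies in the convex cone generated by the weights of the support.

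Suppose that the weights span $E$. A {\it wall} is a hyperplane in $E$ spanned by weights, and a {\it chamber} is a connected component of the complement to the walls. We write a wall as $\lambda^\perp$, where $\lambda$ is a primitive cocharacter of $\Gamma$. If $\theta$ lies in a chamber, then $U^\theta$ depends only on this chamber, and $U^\theta\subset U^\eta$ for every $\eta$ in its closure.

\section{Exceptional collections on toric hypersurfaces}\label{sec:exc}

\subsection{Wall-crossing}

Let $U$ be a representation of $\Gamma\times\Gm$ whose $\Gamma$-weights span $E$, and let $\kappa$ be the sum of these weights. Let $w$ be a $\Gamma$-invariant polynomial on $U$ of weight one with respect to $\Gm$. For $\theta$ in a chamber, denote by $\cD(U,w,\theta)$ the derived category of coherent $(\Gamma\times\Gm)$-equivariant factorizations of $w$ on $U^\theta$, see~\cite[\S\,2.3]{BFK}. We need only the following known properties of these categories.

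\begin{theo}\label{thm:facts}
\hspace{0cm}
\begin{itemize}
\item[(i)]
If $\Gm$ acts trivially and $w=0$, then $\cD(U,w,\theta)\simeq D^b([U^\theta/\Gamma])$.
\item[(ii)]
If $w$ has no critical points on $U^\theta$, then $\cD(U,w,\theta)=0$.
\item[(iii)]
Let $U=V\times\bbA^1$, where $\Gm$ acts only on the coordinate $p$ of $\bbA^1$, and let $w=pW$ for a non-zero polynomial $W$ on $V$. If $U^\theta=V^\theta\times\bbA^1$, then
$$
\cD(U,w,\theta)\simeq D^b\big([(V^\theta\cap\{W=0\})/\Gamma]\big)\,.
$$
\item[(iv)]
Let $\theta_0$ lie on a wall $\lambda^\perp$ and on no other wall. Let $\theta_+$ and $\theta_-$ lie in the two chambers next to $\theta_0$, with $\la\lambda,\theta_+\ra>0$. Denote by $U_\lambda$ the subspace fixed by $\lambda$, with its action of $\Gamma/\lambda(\Gm)$. If $\la\lambda,\kappa\ra\geqslant 0$, then $\cD(U,w,\theta_+)$ has a semiorthogonal decomposition into $\cD(U,w,\theta_-)$ and $\la\lambda,\kappa\ra$ copies of $\cD(U_\lambda,w|_{U_\lambda},\theta_0)$.
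\end{itemize}
\end{theo}

For part~(i), see~\cite[\S\,2.3]{BFK}. Part~(ii) holds because the category of factorizations is the equivariant singularity category of the zero fibre, see~\cite[\S\,3]{Hir}. Part~(iii) is the theorem of Isik and Shipman~\cite{Isik},~\cite{Ship} in the equivariant form due to Hirano~\cite[\S\,4]{Hir}. Part~(iv) is a special case of~\cite[Theor.\,3.5.2]{BFK}; see also Halpern-Leistner~\cite{HL}. Indeed, $U^{\theta_0}\smallsetminus U^{\theta_+}$ consists of the points whose coordinates of positive $\lambda$-weight vanish and whose projection to $U_\lambda$ lies in $U_\lambda^{\theta_0}$, and similarly for $\theta_-$. Thus we have an elementary wall-crossing in the sense of~\cite{BFK}. The pieces of different $\lambda$-weights on the fixed locus are identified by twisting with characters of $\Gamma$.

The next lemma is Kawamata's theorem~\cite{Kaw}, with generic stabilizers allowed. We recall its proof from~\cite[\S\,5]{BFK}.

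\begin{lemma}\label{lem:toric}
Let $V$ be a representation of $\Gamma$ whose weights span $E$ and lie in an open half-space. Then $D^b([V^\theta/\Gamma])$ has a full exceptional collection for every $\theta$ in a chamber.
\end{lemma}
\begin{proof}
We use induction on $\dim\Gamma$. If $\Gamma$ is trivial, then $V$ is a point. Otherwise, choose $\theta$ general in its chamber. The ray $\theta-t\kappa$, $t\geqslant 0$, crosses the walls one at a time, always in the direction required in Theorem~\ref{thm:facts}(iv). For large $t$, the semistable locus is empty. The walls contribute categories covered by the induction hypothesis.
\end{proof}

\subsection{Models}

\begin{defi}
A {\it model} is a quadruple $(\Gamma,V,\ell,W)$, where $V$ is a representation of a torus $\Gamma$, $\ell\in\widehat\Gamma$, and $W$ is a polynomial on $V$ of weight $\ell$, possibly zero. We require that $\ell$ and the weights of $V$ lie in an open half-space and together span $E$.
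\end{defi}

Given a model, put $U:=V\times\bbA^1$, where the new coordinate $p$ has weight $-\ell$, and let the additional group $\Gm$ scale $p$. Put
$$
\cD(\theta):=\cD(U,pW,\theta)\,.
$$
Walls, chambers, and the class $\kappa$ of a model are by definition those of $U$. Thus $\kappa$ is the sum of the weights of $V$ minus $\ell$.

We say that $\theta$ is {\it adjacent to $\ell$} if it lies in a chamber whose closure contains $\ell$. In this case, $\theta+t\ell$ stays in the same chamber for all $t\geqslant 0$, whence
\begin{equation}\label{eq:adj}
U^\theta=V^\theta\times\bbA^1\,,\qquad V^\theta\subset V^\ell\,.
\end{equation}
So for $W\ne0$, the category $\cD(\theta)$ is the derived category of a hypersurface by Theorem~\ref{thm:facts}(iii).

\begin{defi}
A model is {\it exceptional} if $\cD(\theta)$ has a full exceptional collection for every $\theta$ adjacent to $\ell$.
\end{defi}

Let $E'\subset E$ be a subspace spanned by $\ell$ and some of the weights. The {\it restriction} of the model to $E'$ is obtained by setting to zero all coordinates whose weights are not in $E'$ and replacing $\Gamma$ by the torus with character lattice $\widehat\Gamma\cap E'$. This is again a model.

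Fix an open ball $B\subset E$ centered at $\ell$ that meets only the walls containing $\ell$.

\begin{lemma}\label{lem:path}
Suppose that the restrictions of a model to all walls containing $\ell$ are exceptional. Let $\theta$ and $\theta'$ lie in chambers. Suppose that every wall $\lambda^\perp$ with $\la\lambda,\theta\ra>0>\la\lambda,\theta'\ra$ satisfies the following conditions:
\begin{itemize}
\item[(i)]
we have $\la\lambda,\kappa\ra\geqslant 0$;
\item[(ii)]
if the wall contains $\ell$, then it meets the segment $[\theta,\theta']$ inside $B$.
\end{itemize}
If $\cD(\theta')$ has a full exceptional collection, then so does $\cD(\theta)$.
\end{lemma}
\begin{proof}
After a small perturbation of its ends, the segment crosses the walls one at a time. By Theorem~\ref{thm:facts}(iv), it is enough to find a full exceptional collection in $\cD(U_\lambda,pW|_{U_\lambda},\theta_0)$ for each crossing point $\theta_0$.

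If $\la\lambda,\ell\ra\ne 0$, then $p$ vanishes on $U_\lambda$, and we apply Theorem~\ref{thm:facts}(i) and Lemma~\ref{lem:toric}.

If $\la\lambda,\ell\ra=0$, then this is the category $\cD(\theta_0)$ of the restricted model. We have $\theta_0\in B$. Any wall meeting the half-open segment $(\ell,\theta_0]$ contains $\ell$, hence contains $\theta_0$, and hence equals $\lambda^\perp$. Every wall of the restricted model is cut out by another wall of the original one. Therefore $\theta_0$ is adjacent to $\ell$ in the restricted model, and the assumption applies.
\end{proof}

Here is our first criterion. Its condition~(ii) holds when $h$ is a weight of sufficiently large multiplicity.

\begin{prop}\label{prop:heavy}
Suppose that a model and an element $h\in E$ satisfy the following conditions:
\begin{itemize}
\item[(i)]
the restrictions to all walls containing $\ell$ are exceptional;
\item[(ii)]
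for every wall $\lambda^\perp$ with $\la\lambda,h\ra>0$, we have $\la\lambda,\kappa\ra\geqslant 0$;
\item[(iii)]
the function $pW$ has no critical points on $U^{-h}$.
\end{itemize}
Then the model is exceptional.
\end{prop}
\begin{proof}
Let $\eta$ be adjacent to $\ell$. Put $\theta:=\ell+\varepsilon\eta$ and $\theta':=\theta-th$, where $\varepsilon>0$ is small and $t$ is large. Then $\theta$ lies in the chamber of $\eta$, and $\theta'$ lies in a chamber whose closure contains $-h$. Hence $U^{\theta'}\subset U^{-h}$, and $\cD(\theta')=0$ by Theorem~\ref{thm:facts}(ii).

A wall with $\la\lambda,\theta\ra>0>\la\lambda,\theta'\ra$ has $\la\lambda,h\ra>0$. If it contains $\ell$, then it meets the segment at the point
$$
\ell+\varepsilon\Big(\eta-\frac{\la\lambda,\eta\ra}{\la\lambda,h\ra}\,h\Big)\,,
$$
which is in $B$ for small $\varepsilon$. So Lemma~\ref{lem:path} applies.
\end{proof}

\subsection{Quadratic models}

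\begin{defi}\label{def:quadr}
A model is {\it quadratic} if it has the form
$$
V=\bigoplus_{\alpha\in I}V_\alpha\oplus\C^J\,,\qquad W=\sum_{\alpha\in I}q_\alpha\mu_\alpha\,,
$$
and the following conditions are satisfied:
\begin{itemize}
\item[(i)]
we have $\dim V_\alpha\geqslant 3$, all coordinates of $V_\alpha$ have the same weight, $q_\alpha$ is a non-degenerate quadratic form on $V_\alpha$, and $\mu_\alpha$ is a monomial in the coordinates $m_j$ of $\C^J$;
\item[(ii)]
for every $v\in V^\ell$, there is $\alpha\in I$ such that $\mu_\alpha(v)\ne 0$ and the component $v_\alpha\in V_\alpha$ is non-zero.
\end{itemize}
\end{defi}

A restriction of a quadratic model is quadratic. Indeed, each $V_\alpha$ either survives entirely or disappears. If $V_\alpha$ survives and $\mu_\alpha$ does not, then we count the coordinates of $V_\alpha$ among the $m_j$.

We shall use a theorem of Elagin~\cite[Theor.\,2.3]{Ela}, see also~\cite[Lem.\,3.1]{LZZ}. Let a finite group $G$ act on a smooth projective variety $Z$. Suppose that $D^b(Z)$ has a full exceptional collection divided into consecutive blocks of pairwise orthogonal objects, and that $G$ permutes the objects of each block up to isomorphism. Then $D^b([Z/G])$ has a full exceptional collection.

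\begin{prop}\label{prop:quadr}
Every quadratic model is exceptional.
\end{prop}
\begin{proof}
By induction on $\dim E$, all restrictions to walls containing $\ell$ are exceptional. Let $\eta$ be adjacent to $\ell$. We may assume that $V^\eta\ne\varnothing$. Then the cone $C$ generated by the weights of $V$ has non-empty interior and contains $\ell$.

Take an element $\eta'$ of some chamber, and put
$$
\theta:=\ell+\varepsilon\eta\,,\qquad \theta':=\ell+\varepsilon(\eta'-t\kappa)\,.
$$
Here we first choose $t$ large, and then choose $\varepsilon>0$ so small that both points lie in $B$. Both are then adjacent to $\ell$. A wall with $\la\lambda,\theta\ra>0>\la\lambda,\theta'\ra$ contains $\ell$, so $\la\lambda,\eta'-t\kappa\ra<0$. Since $t$ is large, this forces $\la\lambda,\kappa\ra\geqslant 0$. By Lemma~\ref{lem:path}, it is enough to treat $\cD(\theta')$ for one choice of $\eta'$.

\medskip

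Suppose first that $\ell$ lies on the boundary of $C$. Take a non-zero linear form that is non-negative on $C$ and vanishes at $\ell$. It is positive at $\kappa$, and hence negative at $\theta'$. Thus $V^{\theta'}=\varnothing$, and $\cD(\theta')=0$ by formula~\eqref{eq:adj}.

\medskip

Now suppose that $\ell$ lies in the interior of $C$. Let $\Delta$ be the polytope of all non-negative real exponent vectors of weight $\ell$. The weights of the support of a vertex of $\Delta$ are linearly independent. By Definition~\ref{def:quadr}(ii), this support contains all variables of a monomial $x^2\mu_\alpha$, where $x$ is a coordinate of $V_\alpha$. Hence the vertex is the exponent vector of this monomial. Thus $\Delta$ is the convex hull of the exponent vectors of the monomials $x^2\mu_\alpha$.

Write $\mu_\alpha=\prod_j m_j^{u_{\alpha j}}$, and denote the weights of $V_\alpha$ and $m_j$ by $\sigma_\alpha$ and $\chi_j$. Since $\ell$ is interior, $\Delta$ contains a strictly positive vector. This has two consequences. Firstly, every $m_j$ divides some $\mu_\alpha$. Secondly, differences of vertices of $\Delta$ span all linear relations between the weights. In other words, the only relations are those that follow from
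\begin{equation}\label{eq:sigma}
2\sigma_\alpha=\ell-\sum_ju_{\alpha j}\chi_j\,,
\end{equation}
so $\ell$ and the $\chi_j$ form a basis of $E$. Modulo $\R\ell$, we obtain
$$
-\kappa\equiv\sum_j\Big(\frac12\sum_\alpha u_{\alpha j}\dim V_\alpha-1\Big)\chi_j\,,
$$
and all coefficients here are positive. Therefore all coordinates of $\theta'$ in our basis are positive, provided that $t$ is large and $\varepsilon$ is small. By formula~\eqref{eq:sigma}, the locus $V^{\theta'}$ consists of the points at which all $m_j$ and at least one $v_\alpha$ are non-zero.

The torus $\Gamma$ acts transitively on $(\C^*)^J$, with a one-dimensional stabilizer $\Gamma_0$. Hence Theorem~\ref{thm:facts}(iii) gives
$$
\cD(\theta')\simeq D^b([\widetilde Q/\Gamma_0])\,,\qquad \widetilde Q:=\Big\{\sum_\alpha q_\alpha=0\Big\}\smallsetminus\{0\}\subset\bigoplus_\alpha V_\alpha\,.
$$
By formula~\eqref{eq:sigma}, the identity component of $\Gamma_0$ acts non-trivially by scalars. So the kernel $K$ of the action is finite, and the category splits according to the characters of $K$. These characters extend to $\Gamma_0$, whence every summand is equivalent to $D^b([Q/G])$. Here $Q$ is the smooth projective quadric defined by $\widetilde Q$, and $G$ is the quotient of $\Gamma_0/K$ by the scalars, which is finite.

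Kapranov's collection on $Q$~\cite{Kap} consists of line bundles $\cO(i)$ and of either one spinor bundle or two orthogonal ones. The group $G$ preserves the former and permutes the latter. Elagin's theorem finishes the proof.
\end{proof}

\section{Construction of Fano varieties}\label{sec:fano}

In this section, we keep the assumptions of Theorem~\ref{thmB}. Denote the degrees of $a_\alpha$, $m_j$, and $a_\alpha^2\mu_\alpha$ in $\Pic(P)$ by $A_\alpha$, $D_j$, and $\ell$, respectively.

\subsection{The equation}\label{subsec:equation}

Put $\kappa_0:=-K_P-\ell$, and let $\eta\in\Pic(P)$ be sufficiently ample. Then $\theta_P:=\kappa_0+2\eta$ is ample, and the class
$$
\frac12\,(r\theta_P-\kappa_0)=\frac{r-1}{2}\,\kappa_0+r\eta
$$
is a combination of all $A_\alpha$ and $D_j$ with positive integer coefficients. Thus there are positive integers $d_\alpha$ and $k_j$ such that
\begin{equation}\label{eq:mult}
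\kappa_0+\sum_\alpha 2d_\alpha A_\alpha+\sum_jk_jD_j=r\theta_P\,.
\end{equation}

Let $\Gamma$ be the torus with character lattice $\Pic(P)\oplus\Z h_1\oplus\ldots\oplus\Z h_s$. Let $V$ be its representation with the following coordinates:
$$
\begin{array}{lcc}
\text{coordinates}&\text{number}&\text{weight}\\ \hline
a_\alpha,\ b_{\alpha,1},\ldots,b_{\alpha,2d_\alpha}&2d_\alpha+1&A_\alpha\\
m_j&1&D_j\\
z_{j,*}&k_j&D_j-h_j\\
y_{j,*}&N_j&h_j
\end{array}
$$
The positive integers $N_j$ will be chosen below. Note that the set of weights does not depend on them. The weights lie in an open half-space: extend a linear form that is positive on all $A_\alpha$ and $D_j$ by small positive values on the $h_j$. Let $V_\alpha$ be the space with the coordinates from the first row, and put
$$
q_\alpha:=a_\alpha^2+\sum_{i=1}^{d_\alpha}b_{\alpha,2i-1}b_{\alpha,2i}\,.
$$

We choose $N_1,\ldots,N_s$ successively. Suppose that $N_i$ is known for $i<j$. Let $\cG_j$ be the finite set of all monomials of weight $\ell-h_j$ that involve no variable $y_{i,*}$ with $i\geqslant j$. Each of them has degree one in the variables $z_{j,*}$ and involves no $z_{i,*}$ with $i>j$. Choose $N_j$ such that the following conditions are satisfied:
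\begin{itemize}
\item[(a)]
we have $N_j>|\cG_j|$, $N_j>k_j$, and $N_j\equiv k_j\pmod r$;
\item[(b)]
let $E'\subset E$ be spanned by $\ell$ and some of the weights, and suppose that $j$ is the largest index with $h_j\in E'$; let $\kappa'$ be the sum of the weights of all coordinates whose weights lie in $E'$, minus $\ell$; then $\la\lambda,\kappa'\ra\geqslant 0$ for every wall $\lambda^\perp\subset E'$ with $\la\lambda,h_j\ra>0$.
\end{itemize}
This is possible. Indeed, there are finitely many pairs $(E',\lambda)$, they do not depend on the numbers $N_i$, and $\kappa'-N_jh_j$ depends only on $N_1,\ldots,N_{j-1}$.

By condition~(a), we can pick distinct variables $y_{j,0}$ and $y_{j,g}$, $g\in\cG_j$, among the $y_{j,*}$. Define
\begin{equation}\label{eq:W}
W:=\sum_{\alpha\in I}q_\alpha\mu_\alpha+\sum_{j=1}^s\,\sum_{g\in\cG_j}y_{j,g}\,g\,.
\end{equation}
We obtain a model $(\Gamma,V,\ell,W)$.

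\medskip

A {\it lift} of $a_\alpha^2\mu_\alpha$ is a monomial obtained from it by replacing $a_\alpha$ with a coordinate of $V_\alpha$ and replacing some of the variables $m_i$ with products of the form $z_{i,*}y_{i,*}$. It has weight $\ell$.

\begin{lemma}\label{lem:mono}
Let $v\in V$, and let $f$ be a monomial with $f(v)\ne 0$.
\begin{itemize}
\item[(i)]
If $f$ has weight $c\ell$ with $c>0$, then a lift of some $a_\alpha^2\mu_\alpha$ does not vanish at $v$.
\item[(ii)]
If $f$ has weight $c\ell-nh_j$ with $c,n>0$ and involves no $y_{i,*}$ with $i>j$, then some $g\in\cG_j$ does not vanish at $v$.
\end{itemize}
\end{lemma}
\begin{proof}
The vertices of the polytope of a base point free line bundle on $P$ are the monomials that do not vanish at some torus-fixed point, see~\cite[\S\,6.1]{CLS}. Hence the polytope of $\ell$ is the convex hull of the exponent vectors of the $a_\alpha^2\mu_\alpha$.

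Substitute $b_{\alpha,*}\mapsto a_\alpha$, $z_{i,*}\mapsto m_i$, and $y_{i,*}\mapsto 1$ in $f$. We get a monomial $\bar f$ of degree $c\ell$ on $P$, whose exponent vector is a non-negative combination of those of the $a_\alpha^2\mu_\alpha$. Choose $\alpha$ with a positive coefficient in this combination. Then all variables of $a_\alpha^2\mu_\alpha$ divide $\bar f$. In case~(ii), $f$ involves some $z_{j,*}$, so we can also arrange that $m_j$ divides $\mu_\alpha$.

Now $f$ involves a coordinate of $V_\alpha$. Let $m_i$ divide $\mu_\alpha$, where $i\ne j$ in case~(ii). Then $f$ involves $m_i$ or some $z_{i,*}$. In the latter case, it also involves some $y_{i,*}$, because $h_i$ does not occur in its weight. This proves~(i).

In case~(ii), make the same replacements, and in addition replace $m_j$ by a variable $z_{j,*}$ that divides $f$. Since $\mu_\alpha$ is squarefree, the result has weight $\ell-h_j$, and it belongs to $\cG_j$.
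\end{proof}

\subsection{Smoothness and the anticanonical class}

Let $\Omega\subset E$ be the open cone of all elements $\theta=\theta_1+\sum_je_jh_j$, where $\theta_1$ is ample on $P$ and all $e_j$ are positive. Given $v\in V$, let $S(v)$ be the set of Cox coordinates of $P$ that consists of all $a_\alpha$ with $v_\alpha\ne0$ and all $m_j$ such that $m_j$ or some $z_{j,*}$ does not vanish at $v$.

For $\theta\in\Omega$, a point $v$ lies in $V^\theta$ if and only if the following holds: for each $j$, some $y_{j,*}$ does not vanish at $v$, and the degrees of $S(v)$ generate a cone containing $\theta_1$. Necessity is seen by projecting to $\R h_j$ and to $\Pic(P)\otimes\R$. Sufficiency follows from the equality $D_j=(D_j-h_j)+h_j$.

The second condition says that $S(v)$ is the set of non-vanishing Cox coordinates of a point of $P$. In particular, $V^\theta$ does not depend on $\theta\in\Omega$. Since $P$ is smooth, the degrees of $S(v)$ generate $\Pic(P)$, and so $\Gamma$ acts freely on $V^\theta$. Thus $M:=V^\theta/\Gamma$ is a smooth projective toric variety, on which every character from $\Omega$ defines an ample line bundle. Put
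$$
Y:=\{W=0\}\subset M\,.
$$

\begin{prop}\label{prop:fano}
The hypersurface $Y$ is a smooth rational Fano variety, and $K_Y$ is divisible by~$r$.
\end{prop}
\begin{proof}
Take $v\in V^\theta$, and let us show that $dW(v)\ne 0$. We use the following observation. Suppose that all monomials of $\cG_i$ vanish at $v$. Let $x$ and $x'$ be variables of the same weight, both allowed in $\cG_i$, with $x'(v)\ne 0$. Then
\begin{equation}\label{eq:deriv}
\frac{\partial g}{\partial x}(v)=0\qquad\text{for all }g\in\cG_i\,,
\end{equation}
because $x'\cdot\partial g/\partial x$ is a scalar multiple of a monomial from $\cG_i$.

Suppose that $g(v)\ne 0$ for some $j$ and $g\in\cG_j$, and take $j$ maximal. The variable $y_{j,g}$ occurs in $W$ only in the term $y_{j,g}\,g$ and in monomials from $\cG_i$ with $i>j$. Some $y_{j,*}$ does not vanish at $v$. Hence formula~\eqref{eq:deriv} gives $(\partial W/\partial y_{j,g})(v)=g(v)\ne 0$.

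Now suppose that all monomials from all $\cG_j$ vanish at $v$. Since $\ell$ is nef on $P$, it lies in the closure of $\Omega$, so $v\in V^\ell$. By Lemma~\ref{lem:mono}(i), a lift of some $a_\alpha^2\mu_\alpha$ does not vanish at $v$. This lift contains no factor $z_{i,*}y_{i,*}$. Otherwise, removing $y_{i,*}$ for the largest such $i$, we would get a monomial from $\cG_i$ that does not vanish at $v$. Hence $v_\alpha\ne 0$ and $\mu_\alpha(v)\ne0$. Choose a coordinate $x$ of $V_\alpha$ with $(\partial q_\alpha/\partial x)(v)\ne 0$. By formula~\eqref{eq:deriv}, we have
$$
\frac{\partial W}{\partial x}(v)=\mu_\alpha(v)\,\frac{\partial q_\alpha}{\partial x}(v)\ne 0\,.
$$
Thus $Y$ is smooth.

\medskip

By adjunction and formula~\eqref{eq:mult}, the class $-K_Y$ is given by the character
$$
\kappa=r\theta_P+\sum_j(N_j-k_j)h_j\,.
$$
By condition~(a), this character lies in $\Omega$ and is divisible by $r$.

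\medskip

Finally, there is a variable $x$ that occurs in exactly one monomial of $W$, and linearly. Namely, take $y_{j,g}$ for the largest $j$ with $\cG_j\ne\varnothing$, or take $b_{\alpha,1}$ if all $\cG_j$ are empty. No variable divides $W$, because the $a_\alpha^2\mu_\alpha$ have no common zero on $P$. Hence $W$ is irreducible, and forgetting $x$ is a $\Gamma$-equivariant birational map from $\{W=0\}\subset V$ to a representation of $\Gamma$. The field of invariants of a representation of a torus is purely transcendental. Therefore $Y$ is connected and rational.
\end{proof}

\subsection{The exceptional collection}

\begin{prop}\label{prop:fec}
The category $D^b(Y)$ has a full exceptional collection.
\end{prop}
\begin{proof}
The cone $\Omega$ contains an element $\theta$ adjacent to $\ell$, and $\cD(\theta)\simeq D^b(Y)$ by Theorem~\ref{thm:facts}(iii). So it is enough to show that the restriction of our model to any subspace $E'$ spanned by $\ell$ and some of the weights is exceptional. We use induction on $\dim E'$. Let $V'\subset V$ and $W'$ be the representation and the polynomial of the restricted model.

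Suppose that $E'$ contains none of the $h_j$. Then all $y$-variables vanish on $V'$, and $W'$ is a sum of some of the terms $q_\alpha\mu_\alpha$. By Lemma~\ref{lem:mono}(i), condition~(ii) of Definition~\ref{def:quadr} is satisfied. Thus the model is quadratic, where all coordinates outside the spaces $V_\alpha$ of the surviving terms are counted in $\C^J$. Proposition~\ref{prop:quadr} applies.

Otherwise, let $j$ be the largest index with $h_j\in E'$. We apply Proposition~\ref{prop:heavy} with $h=h_j$. Its condition~(i) is the induction hypothesis, and its condition~(ii) is condition~(b) on $N_j$. To check~(iii), let $(v,p)\in V'\times\bbA^1$ be semistable for $-h_j$. All weights of $V'$, including $h_j$, lie in an open half-space. Hence $p\ne 0$, and some monomial of weight $c\ell-nh_j$ with $c,n>0$ does not vanish at $v$. The variables $y_{i,*}$ with $i>j$ vanish on $V'$. So Lemma~\ref{lem:mono}(ii) gives $g\in\cG_j$ with $g(v)\ne 0$, and for the same reason, $y_{j,g}$ occurs in $W'$ only in the term $y_{j,g}\,g$. Thus
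$$
\frac{\partial (pW')}{\partial y_{j,g}}(v,p)=p\,g(v)\ne 0\,,
$$
as required.
\end{proof}

\section{A quotient of a product of conics}\label{sec:conics}

\subsection{A torsion class}

The group $\{\pm1\}^3/\{\pm1\}$ acts by sign changes on $\PP^2$ and on the conic $Q=\{a_0^2+a_1^2+a_2^2=0\}$. It has no fixed point on $Q$, and each of its three involutions has two. Identify this group with the additive group of the field $\F_4$. Choose four pairwise non-proportional $\F_4$-linear forms $l_1,\ldots,l_4$ on $G:=\F_4^{\,2}$. Let $G$ act on
$$
Z:=Q^4\subset(\PP^2)^4
$$
through $l_i$ on the $i$-th factor.

\begin{lemma}\label{lem:stab}
All stabilizers of the action of $G$ on $Z$ have order at most two. The fixed locus of a non-zero element of $G$ is a finite set or a disjoint union of smooth rational curves with trivial normal bundles.
\end{lemma}
\begin{proof}
The kernels of the forms $l_i$ pairwise intersect trivially. A subgroup of order four with a fixed point is not mapped onto $\F_4$ by any $l_i$, so it meets all four kernels non-trivially. This is impossible, since it has only three non-zero elements. The second assertion holds because a non-zero element acts non-trivially on at least three factors.
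\end{proof}

\begin{prop}\label{prop:torsion}
Let $X$ be any smooth projective variety birational to $Z/G$. Then there is a class $\xi\in H^3(X,\Z)$ of order two whose reduction $\bar\xi$ modulo two satisfies $\bar\xi^{\,2}\ne 0$.
\end{prop}
\begin{proof}
For a birational morphism of smooth projective varieties, pull-back is injective on cohomology modulo two and bijective on $H^3(-,\Z)_\tors$, see~\cite{AM}. So it is enough to consider one variety $X$. Blow up all fixed loci in $Z$, which are disjoint by Lemma~\ref{lem:stab}, and let $X$ be the quotient by $G$. The stabilizers now act by reflections, so $X$ is smooth.

Let $F$ be a component of the fixed locus of $g\ne 0$. An element of $G$ that preserves $F$ has a fixed point on it, and hence equals $0$ or $g$. Therefore the exceptional divisor $D\subset X$ is a disjoint union of copies of $\PP^3$ and $\PP^1\times\PP^2$. Its complement is $X^\circ=Z^\circ/G$, where $Z^\circ\subset Z$ is the locus of free action. Since $H^1(D,\Z)=0$ and $H^2(D,\Z)$ is torsion-free, the Gysin sequence gives
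$$
H^3(X,\Z)_\tors\simeq H^3(X^\circ,\Z)_\tors\,.
$$

The complement to $Z^\circ$ has codimension three. Hence $H^1(Z^\circ,\Z)=H^3(Z^\circ,\Z)=0$, and $H^2(Z^\circ,\Z)\simeq\Z^4$ with the trivial action of $G$. The spectral sequence of the cover $Z^\circ\to X^\circ$ yields an exact sequence
$$
\Z^4\longrightarrow H^3(G,\Z)\longrightarrow H^3(X^\circ,\Z)\longrightarrow 0\,.
$$
Since $H^3(G,\Z)\simeq(\Z/2\Z)^6$, the group $H^3(X,\Z)_\tors$ is non-zero and is killed by two. Let $\xi$ be any non-zero element of it.

\medskip

The standard collection of line bundles on $Z\simeq(\PP^1)^4$ is preserved by $G$, so $D^b([Z/G])$ has a full exceptional collection by Elagin's theorem. For an action of a finite abelian group with stabilizers of order at most two and with fixed loci of codimension at least two, the category $D^b(X)$ has a semiorthogonal decomposition into $D^b([Z/G])$ and copies of the derived categories of the images of the fixed components. This is~\cite[Prop.\,3.3]{LZZ}, which rests on a theorem of Krug, Ploog, and Sosna~\cite{KPS}. In our case, these images are points and projective lines. Thus $D^b(X)$ has a full exceptional collection. Topological $K$-groups depend only on the $K$-motive, see~\cite[\S\,4.3]{BGLL}, whence $K^1_{\rm top}(X)=0$.

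Consider the Atiyah--Hirzebruch spectral sequence of $X$, see~\cite{AH}. The class $\xi$ is not hit by a differential, because the differentials vanish on $H^0$. So some differential does not vanish on $\xi$. The differentials have finite images and $H^8(X,\Z)$ is torsion-free, whence $d_3\xi\ne 0$ in $H^6(X,\Z)$.

By Poincar\'e duality, $H^6(X,\Z)_\tors$ is isomorphic to $H^3(X,\Z)_\tors$, so it is killed by two. Hence $d_3\xi$ is not divisible by two. Its reduction modulo two is $\Sq^3\bar\xi=\bar\xi^{\,2}$.
\end{proof}

\subsection{A toric resolution}

Let $I$ be the set of the twelve homogeneous coordinates of $(\PP^2)^4$, divided into triples $I_1,\ldots,I_4$. Let $\Sigma_0$ be the fan of $(\PP^2)^4$ in a lattice $N_0$, and let $e_\alpha$, $\alpha\in I$, be the generators of its rays. The group $G$ is contained in the $2$-torsion subgroup $\frac12N_0/N_0$ of the torus, so it defines a lattice $N$ with $N_0\subset N\subset\frac12N_0$. The quotient $(\PP^2)^4/G$ is the toric variety given by $\Sigma_0$ and $N$.

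For a subset $c\subset I$, put $v_c:=\frac12\sum_{\alpha\in c}e_\alpha$. We call a non-empty subset $c$ a {\it word} if $v_c\in N$ and $c$ contains none of the triples $I_i$. Then the $e_\alpha$, $\alpha\in c$, span a cone $\sigma_c\in\Sigma_0$. A word has at least three elements, because a non-zero element of $G$ acts non-trivially on at least three factors.

Go through all words in any order. When considering $c$, perform the star subdivision at $v_c$ if $\sigma_c$ is still a cone of the current fan, and do nothing otherwise. Let $\Sigma$ be the resulting fan, and let $T$ be the corresponding projective toric variety.

\begin{lemma}\label{lem:smooth}
The variety $T$ is smooth, and the primitive generators of its rays are all $e_\alpha$ and some of the $v_c$.
\end{lemma}
\begin{proof}
We claim that at each stage, every maximal cone has the following property. It is generated by eight vectors, namely, $e_\alpha$ for $\alpha$ in a subset $S\subset I$ and some of the $v_d$; moreover, $N$ is generated by these vectors together with $v_c$ for all words $c\subset S$.

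For $\Sigma_0$, this holds because the $e_\alpha$, $\alpha\in S$, form a basis of $N_0$. A star subdivision at $v_d$ affects only the cones with $d\subset S$, and it replaces a vector $e_\beta$, $\beta\in d$, by $v_d$. We have
$$
e_\beta=2v_d-\sum_{\alpha\in d\smallsetminus\{\beta\}}e_\alpha\,,\qquad v_c=v_{c\triangle d}-v_d+\sum_{\alpha\in c\cap d}e_\alpha\,.
$$
If $c\subset S$ is a word containing $\beta$, then the symmetric difference $c\triangle d$ is empty or is a word contained in $S\smallsetminus\{\beta\}$. This proves the claim.

At the end, no $\sigma_c$ is a cone of the fan. So $S$ contains no word, and the eight generators form a basis of $N$. The rays of the $e_\alpha$ survive, since every word has more than one element.
\end{proof}

Denote the Cox coordinates of $T$ by $a_\alpha$ and $m_c$, and put
$$
t_\alpha:=a_\alpha^2\prod_{c\ni\alpha}m_c\,,\qquad F_i:=\sum_{\alpha\in I_i}t_\alpha\,,\qquad X:=\{F_1=\ldots=F_4=0\}\subset T\,.
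$$

\begin{lemma}\label{lem:ci}
For each $i$, the monomials $t_\alpha$, $\alpha\in I_i$, are sections of the same line bundle $L_i$ and have no common zero. The subscheme $X$ is a smooth fourfold birational to $Z/G$.
\end{lemma}
\begin{proof}
For $\alpha,\beta\in I_i$, the squared ratio of the corresponding coordinates on $\PP^2$ is a $G$-invariant character of the torus. Evaluating it on the generators of the rays, we see that it equals $t_\alpha/t_\beta$. Hence $t_\alpha$ and $t_\beta$ have the same degree.

The cone of any point of $T$ is contained in a maximal cone of $\Sigma_0$. The latter omits one index $\alpha_i$ from each triple $I_i$, and it contains no $v_c$ with $\alpha_i\in c$. So $t_{\alpha_i}$ does not vanish at the point. Moreover, the matrix $(\partial F_i/\partial a_{\alpha_j})$ is diagonal and invertible there. Since the coordinates $a_{\alpha_j}$ are non-zero, this shows that $X$ is smooth of codimension four and transversal to the orbits. In particular, its intersection with the open orbit is dense in $X$. This intersection is an open subset of $Z/G$.
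\end{proof}

\section{Main results}\label{sec:main}

\subsection{Hypersurfaces as fixed loci}\label{subsec:proofB}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $Y\subset M$ be as in Section~\ref{sec:fano}. By Propositions~\ref{prop:fano} and~\ref{prop:fec}, it remains to construct the action. We assign integer degrees to the coordinates of $V$ as follows.

The variables $a_\alpha$, $m_j$, and $y_{j,0}$ have degree zero, and $b_{\alpha,i}$ has degree $(-1)^i$. The remaining degrees are chosen by induction on $j$. Each $g\in\cG_j$ is the product of one variable $z_{j,*}$ and of variables whose degrees are already known. Give all $z_{j,*}$ a positive degree so large that every $g\in\cG_j$ has positive degree. Give $y_{j,g}$ the degree opposite to that of $g$, and give the remaining variables $y_{j,*}$, other than $y_{j,0}$, degree one.

The polynomial~\eqref{eq:W} has degree zero, so we obtain an action of $\Gm$ on $M$ that preserves $Y$. Let $P'\subset M$ be the locus where all coordinates of non-zero degree vanish. It is fixed pointwise, and its normal bundle has only non-zero weights. Hence $P'$ is a connected component of $M^{\Gm}$. Normalizing $y_{j,0}=1$, we identify $P'$ with $P$ and $Y\cap P'$ with $Y_0$.
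\end{proof}

\subsection{Fano varieties that are not Tate}\label{subsec:proofA}

Let $X\subset T$ be as in Lemma~\ref{lem:ci}. We pass to a hypersurface by the Cayley trick. Let $\pi\colon P\to T$ be the bundle of one-dimensional quotients of $L_1\oplus\ldots\oplus L_4$. This is a smooth projective toric variety with four more Cox coordinates $p_1,\ldots,p_4$. The monomials $p_it_\alpha$, $\alpha\in I_i$, are sections of $\cO_P(1)$ with no common zero. Each of them is the product of $a_\alpha^2$ and a squarefree monomial in the variables $m_c$ and $p_i$. Thus the smooth hypersurface
$$
Y_0:=\{p_1F_1+\ldots+p_4F_4=0\}\subset P
$$
satisfies the conditions of Theorem~\ref{thmB}. The following fact is standard.

\begin{lemma}\label{lem:cayley}
The motive $\mot(X)$ occurs in $\mot(Y_0)$.
\end{lemma}
\begin{proof}
The inclusion $\iota\colon\pi^{-1}(X)\to Y_0$ has codimension three. Its normal bundle is the kernel of the surjection $\pi^*(L_1\oplus\ldots\oplus L_4)\to\cO_P(1)$, so its third Chern class has degree $-1$ on the fibres of $\pi$. By the self-intersection formula, the composition of correspondences $\pi_*\iota^*\iota_*\pi^*$ is minus the identity of $\mot(X)$.
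\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $Y_1$ be the Fano variety associated with $Y_0$ and $r$ by Theorem~\ref{thmB}. The integral Chow motive of a smooth projective variety with an action of $\Gm$ is a direct sum of Tate twists of the motives of the fixed components, see Brosnan~\cite[\S\,3]{Bro}. Together with Lemma~\ref{lem:cayley}, this shows that $\mot(X)$ occurs in $\mot(Y_1)$.

Put $Y:=Y_1\times Y_1$. This is a rational Fano variety, and $K_Y$ is divisible by $r$. Exterior products give a full exceptional collection in $D^b(Y)$. Furthermore, $\mot(X\times X)$ occurs in $\mot(Y)$.

$(i)$
Let $\xi$ be as in Proposition~\ref{prop:torsion}. The class $\xi\times\xi\in H^6(X\times X,\Z)$ is killed by two. By the Cartan formula, the K\"unneth component of $\Sq^3(\bar\xi\times\bar\xi)$ of bidegree $(6,3)$ is $\bar\xi^{\,2}\times\bar\xi\ne 0$. By Atiyah and Hirzebruch~\cite{AH}, the operation $\Sq^3$ vanishes on reductions of algebraic classes. So $\xi\times\xi$ is not algebraic, and neither is its image in $H^{\rm ev}(Y,\Z)$.

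$(ii)$
A motive of Lefschetz type has torsion-free integral cohomology, so this follows from~$(i)$.

$(iii)$
We use an invariant of the kind introduced by Ekedahl~\cite{Eked}. For a smooth projective variety $S$, put
$$
\tau(S):=\log|H^*(S,\Z)_\tors|\,.
$$
If $\widetilde S\to S$ is the blow-up in a smooth center $C$ with exceptional divisor $D$, then the formulas for the cohomology of blow-ups and projective bundles give $\tau(\widetilde S)-\tau(D)=\tau(S)-\tau(C)$. By Bittner~\cite{Bit}, these relations and $[\varnothing]=0$ define $K_0(\Var_\C)$. Hence $\tau$ extends to a homomorphism of groups $K_0(\Var_\C)\to\R$. It vanishes on the classes of projective spaces, which span the group of polynomials in $\bbL$. On the other hand, $\tau(Y)>0$ by~$(i)$.
\end{proof}

\end{document}
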